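\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[small]{caption}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PoC}{\text{PoC}}
\newcommand{\MMS}{\text{MMS}}
\newcommand{\GMMS}{\text{G-MMS}}

\title{\bf Linkedness and the Price of Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two agents divide indivisible goods that form a graph, and each must receive a connected bundle. The price of connectivity (PoC) is the worst-case factor by which this requirement lowers the maximin share. Bei, Igarashi, Lu, and Suksompong proved that the PoC of a biconnected graph is at most $4/3$, and conjectured that it equals $2k/(2k-1)$ for every graph that is $(2,k-1)$-linked but not $(2,k)$-linked. We settle their conjecture for all $k$: it is true for $k=3$ and false for every $k\ge4$. In particular, the bound $4/3$ improves to $6/5$ for all $2$-linked graphs, and hence for all $6$-connected graphs. We also show that the conjecture predicts the correct order of magnitude: every non-complete graph of connectivity $\kappa\ge2$ has PoC $1+\Theta(1/\kappa)$.
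\end{abstract}

\section{Introduction}

A standard benchmark in the division of indivisible goods is the \emph{maximin share (MMS)}. With two agents, it is the value that an agent can secure by splitting the goods into two bundles and keeping the worse one, and cut-and-choose gives both agents at least this much. When the goods are rooms or plots of land, however, a scattered bundle may be of little use. Bouveret et al.~\cite{Bouveret} modeled such situations by placing the goods on the vertices of a graph and admitting only connected bundles.

Bei, Igarashi, Lu, and Suksompong~\cite{BILS} measured the resulting loss by the \emph{price of connectivity (PoC)}. For two agents, its reciprocal is the largest fraction of the MMS that a connected allocation can always deliver. They computed the PoC of every graph with a cut vertex, and proved an upper bound of $4/3$ for all other graphs. This bound is attained by graphs of connectivity $2$, and even by some graphs of connectivity $5$. Does the loss vanish as the graph becomes better connected, and if so, how fast? Bei et al.\ proposed an exact answer in terms of linkedness (see Definition~\ref{def:linked}).

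\begin{conjecture}[{\cite[Conjecture~3.10]{BILS}}]\label{conj}
For every integer $k\ge2$, a graph that is $(2,k-1)$-linked but not $(2,k)$-linked has PoC $2k/(2k-1)$ for two agents.
\end{conjecture}

They verified the conjecture for $k=2$ and for complete graphs with a matching removed.

\subsection{Our Contributions}

We decide Conjecture~\ref{conj} for every remaining $k$, and determine the rate at which the PoC tends to $1$. Table~\ref{table} gives an overview.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
Class of graphs & Bei et al.~\cite{BILS} & This paper\\ \hline\hline
$2$-linked, or $6$-connected & $\le \frac43$ & $\le\frac65$\\ \hline
$(2,2)$-linked, not $(2,3)$-linked & between $\frac65$ and $\frac43$ & $=\frac65$\\ \hline
$(2,k-1)$-linked, not $(2,k)$-linked, $k\ge4$ & conjectured $=\frac{2k}{2k-1}$ & can be $\ge\frac{2k-1}{2k-2}$\\ \hline
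Non-complete, connectivity $\kappa\ge2$ & between $\frac{2\kappa}{2\kappa-1}$ and $\frac43$ & $1+\Theta(1/\kappa)$\\ \hline
\end{tabular}
\caption{Bounds on the PoC for two agents and at least four goods.}
\label{table}
\end{table}

In \textbf{Section~\ref{sec:two}}, we prove that every $2$-linked graph has PoC at most $6/5$. This establishes the case $k=3$ of the conjecture. It also characterizes the biconnected graphs for which the bound $4/3$ is tight, and completes the computation of the PoC for all graphs of connectivity at most $3$.

In \textbf{Section~\ref{sec:counter}}, we give a counterexample on $3k+1$ vertices for each $k\ge4$. Since other graphs with the same $k$ do have the conjectured PoC, no formula in $k$ alone can be correct.

In \textbf{Section~\ref{sec:high}}, we show that on a $\kappa$-connected graph both agents can be guaranteed a $1-25/\kappa$ fraction of their MMS, regardless of the number of goods. This determines $\PoC-1$ up to an absolute constant factor for every biconnected graph. We do not determine the best constant.

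\subsection{Related Work}

The closest earlier work is \cite{BILS}. We are not aware of any later progress on Conjecture~\ref{conj}, or of any upper bound below $4/3$ that follows from high connectivity alone. Subsequent papers have treated related questions, such as the loss in welfare caused by connectivity~\cite{Welfare} and approximations of the graph-specific maximin share for many agents~\cite{Blazej}.

Our proofs draw on several ideas from graph theory. Tripods are due to Robertson and Seymour~\cite{RS}, and the device of shortening their legs appears in~\cite{RST}. Soltan, Yannakakis, and Zussman~\cite{SYZ} found balanced connected partitions of $3$-connected graphs by rotating a line in a convex embedding~\cite{Tutte,LLW}; Lemma~\ref{lem:rotate} is a version of their method. Chen, Gould, and Yu~\cite{CGY} and Kawarabayashi and Ozeki~\cite{KO} obtained many disjoint non-separating paths from high connectivity, and Lemma~\ref{lem:connectors} is in the same spirit. Du et al.~\cite{Du} proved that $(2k+2)$-connected graphs are $(2,k)$-linked. Their result does not by itself bound the PoC from above, since it gives no control over the values of the two parts.

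\section{Preliminaries}

Let $G$ be a connected simple graph whose vertex set $M$ is the set of goods. A set of vertices is \emph{connected} if it induces a connected subgraph. Two disjoint sets (or a set and a vertex) are \emph{adjacent} if an edge joins them. We call a nonempty proper subset $A$ of $M$ a \emph{side} if both $A$ and $M\setminus A$ are connected. A graph is \emph{$\kappa$-connected} if it has more than $\kappa$ vertices and remains connected after the deletion of any fewer than $\kappa$ vertices. Its \emph{connectivity} is the largest such $\kappa$, and \emph{biconnected} means $2$-connected. For a path $P$, we write $P[a,b]$ for its segment from $a$ to $b$, with a round bracket when an end is omitted.

Utility functions $u$ are nonnegative and additive, and there are two agents throughout.

\begin{definition}
Let $\MMS(u)$ be the maximum of $\min\{u(A),u(M\setminus A)\}$ over all $A\subseteq M$, and let $\GMMS(G,u)$ be the maximum over all sides $A$. The \emph{price of connectivity} of $G$ is
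\[
\PoC(G)=\sup_u\frac{\MMS(u)}{\GMMS(G,u)},
\]
where $0/0$ is read as $1$.
\end{definition}

If one agent proposes her best connected bipartition and the other chooses, each receives at least $1/\PoC(G)$ of her own MMS. Our upper bounds therefore apply to agents with different utilities.

When bounding the PoC from above, we may assume that $\MMS(u)=u(M)/2>0$ \cite[Lemma~3.2]{BILS}. Indeed, lowering values in the richer part of an optimal bipartition until the two parts are equal preserves the MMS and cannot increase the G-MMS.

\begin{definition}\label{def:linked}
A graph is \emph{$(a,b)$-linked} if any two disjoint vertex sets of sizes $a$ and $b$ are contained in two disjoint connected sets, one in each. It is \emph{$2$-linked} if it is $(2,2)$-linked.
\end{definition}

\begin{proposition}[{\cite[Theorem~3.4 and Proposition~3.9]{BILS}}]\label{prop:known}
If $G$ is biconnected, then $\PoC(G)\le4/3$. If $G$ is not $(2,k)$-linked, then $\PoC(G)\ge 2k/(2k-1)$.
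\end{proposition}

We will use two simple observations. First, a graph with a separating set of size at most $k$ and at least $k+2$ vertices is not $(2,k)$-linked: take two vertices that the set separates, and $k$ other vertices that include the set. Second, a $2$-linked graph with at least four vertices is $3$-connected, by the case $k=2$ of the first observation.

All of our upper bounds rely on the next lemma, a form of the bipolar ordering argument used in~\cite{BILS}.

\begin{lemma}\label{lem:sweep}
Let $G$ be biconnected, let $u(M)=2W$, and let $\tau>0$. Suppose that $A$ and $B$ are disjoint sides with $u(A),u(B)\le W+\tau$, and that every good outside $A\cup B$ has value at most $2\tau$. Then $\GMMS(G,u)\ge W-\tau$.
\end{lemma}

\begin{proof}
Suppose that $A\cup B\ne M$. Since $M\setminus B$ is connected, some vertex $v\notin A\cup B$ is adjacent to $A$. Choose $v$ so that the component $K$ of $G-A-v$ containing $B$ is as large as possible. As $M\setminus A$ is connected, $v$ is adjacent to $K$. If $G-A-v$ had another component, that component would contain a vertex $v'$ adjacent to $A$, because $v$ is not a cut vertex. Then $K\cup\{v\}$ would be connected in $G-A-v'$, contrary to the choice of $v$. Hence $A\cup\{v\}$ is a side.

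Repeating this step gives a chain of sides from $A$ to $M\setminus B$. Their values start at most at $W+\tau$, end at least at $W-\tau$, and increase by at most $2\tau$ per step. One of the values therefore lies in $[W-\tau,W+\tau]$.
\end{proof}

\section{Maximin Share Guarantees}

\subsection{2-Linked Graphs}\label{sec:two}

We start with the positive part of our answer to Conjecture~\ref{conj}.

\begin{theorem}\label{thm:two}
Let $G$ be a $2$-linked graph with at least four vertices. Then $\PoC(G)\le6/5$.
\end{theorem}

The proof distinguishes cases according to the number of valuable goods. Two cases need structural lemmas, and the first lemma uses two classical results.

A \emph{tripod} on distinct vertices $x,y,z$ consists of three disjoint paths, called \emph{legs}, and two disjoint connected sets $C,D$ that avoid the legs. The legs join $x,y,z$ to vertices $x',y',z'$, respectively, and may have length zero. Each of $C$ and $D$ is adjacent to each of $x',y',z'$.

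\begin{proposition}[{\cite[Section~2]{RS}}; see also {\cite[Section~3]{RST}}]\label{prop:tripod}
Let $x,y,z$ be distinct vertices of a $3$-connected graph $G$. Then $G$ has a tripod on $x,y,z$, or $G$ can be drawn without crossings in a disc with $x,y,z$ on the boundary.
\end{proposition}

A \emph{fan} from a vertex $x$ to a set $T\not\ni x$ is a family of paths from $x$ to $T$ that pairwise share only $x$ and meet $T$ only in their last vertices.

\begin{proposition}[\cite{Perfect}]\label{prop:fan}
Let $G$ be $3$-connected and let $|T|\ge3$. If there is a fan of two paths from $x$ to $T$ with ends $a_1,a_2$, then there is a fan of three paths from $x$ to $T$ whose ends include $a_1,a_2$.
\end{proposition}

\begin{lemma}\label{lem:three}
Let $G$ be a $2$-linked graph with at least four vertices, and let $x,y,z$ be distinct vertices such that $x$ and $y$ are not adjacent. Then $M\setminus\{x,y\}$ can be partitioned into connected sets $C,D,Z$ such that
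\begin{enumerate}
\item[(i)] $z\in Z$, and each of $C$ and $D$ is adjacent to $x$, to $y$, and to $Z$;
\item[(ii)] $Z$ is adjacent to $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $G$ is $3$-connected. In particular, $G-x-y$ is connected, so it suffices to find disjoint connected subsets of $M\setminus\{x,y\}$ satisfying (i) and (ii). The leftover vertices can then be added one at a time to adjacent sets.

\medskip\noindent\emph{Step 1: There are disjoint connected subsets of $M\setminus\{x,y\}$ satisfying (i).}
We use induction on $|M|$. Suppose that $G$ can be drawn in a disc with $x,y,z$ on the boundary. The outer face is then bounded by a cycle through $x,y,z$. The arc of this cycle from $x$ to $y$ that avoids $z$ has an internal vertex $v$, and every $x$--$y$ path meets every $v$--$z$ path. This contradicts $2$-linkedness. By Proposition~\ref{prop:tripod}, $G$ has a tripod on $x,y,z$. Choose one with minimum total leg length, and let $S=\{x',y',z'\}$.

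We claim that $G-S$ has no path from $C\cup D$ to a leg. Otherwise, take a shortest such path, and say that it runs from $C$ to a vertex $p\ne x'$ on the leg of $x$. Add its interior to $C$, and add to $D$ the segment of that leg from $x'$ up to but excluding $p$. We obtain a tripod in which the leg of $x$ ends at $p$, contradicting minimality.

If $x'=x$ and $y'=y$, we take $Z$ to be the leg of $z$ and are done. Assume not, so that $S$ contains at most one of $x,y$. Let $U$ be the union of the components of $G-S$ that meet $C\cup D$. By the claim, $U$ is disjoint from the legs. Form $G'$ from $G-U$ by adding all missing edges within $S$. The graph $G'$ is smaller than $G$, it has at least four vertices because some leg has positive length, and $x,y$ are not adjacent in it. It is also $2$-linked: given two disjoint paths in $G$ with ends outside $U$, we can replace each passage through $U$ by an edge within $S$.

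By induction, $G'$ has sets $C^*,D^*,Z^*$ satisfying (i). Pick distinct $s_1,s_2\in S\setminus\{x,y\}$. Add $C$ to whichever of the three sets contains $s_1$, if any, and add $D$ to whichever contains $s_2$, if any. Every edge within $S$ has $s_1$ or $s_2$ as an end, and both $C$ and $D$ are adjacent to all of $S$. Thus, every connection that used a new edge is now realized in $G$, and the enlarged sets are connected and satisfy (i) in $G$.

\medskip\noindent\emph{Step 2: We can also ensure (ii).}
Take sets $C,D,Z$ from Step~1, and $x$--$y$ paths $P_1,P_2$ with interiors in $C,D$, respectively. Enlarge $Z$ to the component of $G-(P_1\cup P_2)$ containing $z$. Since $C$ and $D$ are connected, $Z$ is adjacent to the interiors of both paths. If $Z$ is adjacent to $x$, these two interiors and $Z$ are the required sets.

Otherwise, let $a_i$ be the first vertex of $P_i$, starting from $x$, that is adjacent to $Z$. It is an internal vertex of $P_i$. Put
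\[
T=Z\cup P_1[a_1,y]\cup P_2[a_2,y].
\]
By Proposition~\ref{prop:fan}, there is a fan $F_1,F_2,F_3$ from $x$ to $T$ with ends $a_1,a_2,d$, respectively. All neighbors of $Z$ lie in $T$, so $d\notin Z$. By symmetry, assume that $d\in P_2(a_2,y]$. Define the disjoint connected sets
\begin{align*}
C'&=(F_1\cup P_1[a_1,y])\setminus\{x,y\},\\
D'&=(F_3\cup P_2[d,y])\setminus\{x,y\},\\
E&=(F_2\cup P_2[a_2,d))\setminus\{x\}.
\end{align*}
All three are nonempty, disjoint from $Z$, and adjacent to $x$. The sets $C'$ and $D'$ are adjacent to $y$, while $C'$ and $E$ are adjacent to $Z$.

If $d\ne y$, then $E$ is adjacent to $d\in D'$, and we take $(C',D',Z\cup E)$. If $d=y$, then $E$ is adjacent to $y$ as well. In this case, extend $D'$ within the connected graph $G-x-y$ until it is adjacent to $C'\cup E\cup Z$. If it is adjacent to $Z\cup E$, take $(C',D',Z\cup E)$. Otherwise it is adjacent to $C'$, and we take $(E,D',Z\cup C')$.
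\end{proof}

An ordering of $M$ is \emph{bipolar} if every nonempty proper prefix is a side. Our second lemma adapts the rotation argument of~\cite{SYZ} and the general position argument of~\cite{LLW}.

\begin{lemma}\label{lem:rotate}
Every $3$-connected graph has a sequence of bipolar orderings $\sigma_0,\dots,\sigma_N$ such that $\sigma_N$ is the reverse of $\sigma_0$, and each ordering arises from the previous one by swapping two consecutive vertices.
\end{lemma}

\begin{proof}
Choose a cycle $\Gamma$ and place its vertices, in order, at distinct points of a circle in the plane. Given positive edge weights $c$, let $f:M\to\mathbb R^2$ be the extension of this placement that minimizes
\[
\sum_{vw\in E(G)}c_{vw}\|f(v)-f(w)\|^2.
\]
Each vertex outside $\Gamma$ is placed at the weighted average of its neighbors. This linear system has a unique solution, whose coordinates are rational functions of $c$.

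Fix three vertices. By Menger's theorem, there are three disjoint paths joining them to $\Gamma$, each meeting $\Gamma$ only in its last vertex. Give the edges of these paths weight $t$ and all other edges weight $1$. Collapsing each path to its last vertex shows that the minimum above stays bounded as $t\to\infty$. Hence the three vertices converge to three distinct points of the circle. The determinant that tests their collinearity is therefore a nonzero rational function of $c$. As there are finitely many triples, we can choose $c$ so that no three vertices are collinear. In particular, $f$ is injective.

Let $\theta$ be a direction for which the heights $\langle\theta,f(v)\rangle$ are distinct, and order the vertices by height. Every vertex outside $\Gamma$ has a higher neighbor, so from any vertex of a suffix we can climb to $\Gamma$ within that suffix. The vertices of $\Gamma$ in a half-plane are consecutive on $\Gamma$, so the suffix is connected. The same holds for prefixes, and the ordering is bipolar.

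Rotating $\theta$ by $180$ degrees reverses the ordering. Since no three vertices are collinear, each change along the way swaps disjoint pairs of consecutive vertices. We perform such simultaneous swaps one at a time. Every prefix of an intermediate ordering is a prefix of the ordering before or after the change, so the intermediate orderings are bipolar too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Assume that $u(M)=12$ and $\MMS(u)=6$. We must show that $\GMMS(G,u)\ge5$. Call a good \emph{heavy} if its value exceeds $2$. Each part of an optimal bipartition has value $6$, and so contains at most two heavy goods. We apply Lemma~\ref{lem:sweep} with $W=6$ and $\tau=1$.

\begin{itemize}
\item Case 1: There are at most two heavy goods. Choose distinct goods $x,y$ that include them, and take $A=\{x\}$ and $B=\{y\}$.

\item Case 2: There are three heavy goods $x,y,z$, with $u(x)\le u(y)\le u(z)$. Two of them share a part of the optimal bipartition, so $u(x)+u(y)\le6$ and $u(x)\le3$. If $x$ and $y$ are adjacent, take $A=\{x,y\}$ and $B=\{z\}$; these are sides because $G$ is $3$-connected. Otherwise, let $C,D,Z$ be as in Lemma~\ref{lem:three}. The sets
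\[
A_1=\{x,y\}\cup C,\qquad A_2=\{x,y\}\cup D,\qquad A_3=\{x\}\cup Z
\]
are sides, and
\[
u(A_1)+u(A_2)+u(A_3)=12+2u(x)+u(y)\le21.
\]
Hence some $A_i$ has value at most $7$. It contains exactly two heavy goods. Take $A=A_i$, and let $B$ consist of the third heavy good.

\item Case 3: There are four heavy goods. Each part of the optimal bipartition contains two of them, so their values lie strictly between $2$ and $4$. Suppose for contradiction that no side has value in $[5,7]$.

Call a prefix of a bipolar ordering \emph{central} if it contains exactly two heavy goods. Successive central prefixes differ in value by at most $2$. Thus, the central prefixes of an ordering either all have value below $5$ or all have value above $7$, and reversing the ordering changes its type. By Lemma~\ref{lem:rotate}, there are orderings $\sigma,\sigma'$ of different types that differ by one swap of consecutive vertices.

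These orderings share no central prefix, yet the swap changes only one prefix. So $\sigma$ has a unique central prefix, and the swap exchanges the second and third heavy goods. This changes the value of that prefix by less than $2$, a contradiction.\qedhere
\end{itemize}
\end{proof}

Every $6$-connected graph is $2$-linked~\cite{Jung}, and a non-complete graph of connectivity $3$ is not $(2,3)$-linked. Together with Proposition~\ref{prop:known}, the theorem therefore has the following consequences.

\begin{corollary}\label{cor:two}
Conjecture~\ref{conj} holds for $k=3$. Moreover, let $G$ be a biconnected graph with at least four vertices.
\begin{enumerate}
\item[(a)] $\PoC(G)=4/3$ if $G$ is not $2$-linked, and $\PoC(G)\le6/5$ otherwise.
\item[(b)] If $G$ is non-complete, $2$-linked, and has connectivity $3$, then $\PoC(G)=6/5$.
\item[(c)] If $G$ is $6$-connected, then $\PoC(G)\le6/5$.
\end{enumerate}
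\end{corollary}

\subsection{Counterexamples}\label{sec:counter}

We next show that the conjecture fails in all remaining cases. Linkedness lets us route a path around a prescribed set of goods. It need not let us route a path cheaply when a small amount of value is spread over slightly more goods, and our construction exploits this difference.

\begin{theorem}\label{thm:counter}
For every $k\ge4$, there is a graph $G_k$ on $3k+1$ vertices that is $(2,k-1)$-linked but not $(2,k)$-linked, and
\[
\PoC(G_k)\ge\frac{2k-1}{2k-2}>\frac{2k}{2k-1}.
\]
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\foreach \i in {0,...,8}{\draw[gray] (4,2)--(\i,0);}
\foreach \i in {0,...,4}{\draw (2,-1.5)--(\i,0);}
\foreach \i in {4,...,8}{\draw (6,-1.5)--(\i,0);}
\draw (2,-1.5)--(6,-1.5);
\draw[very thick] (0,0)--(8,0);
\foreach \i in {0,...,8}{\fill (\i,0) circle (0.09);}
\fill (4,2) circle (0.09);
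\fill (2,-1.5) circle (0.09);
\fill (6,-1.5) circle (0.09);
\fill (10.5,1.2) circle (0.09);
\node[left] at (-0.1,0) {$x:7$};
\node[right] at (8.1,0) {$y:7$};
\node[above] at (4,2.1) {$h:2$};
\node at (4,-0.75) {$c:1$};
\node[below] at (2,-1.6) {$p:1$};
\node[below] at (6,-1.6) {$q:1$};
\node[above] at (10.5,1.3) {$z:9$};
\end{tikzpicture}
\caption{The graph $G_4$, with the path $Q$ in bold. The vertex $z$ is adjacent to every other vertex except $h$; these edges are not drawn. Unlabeled goods have value $0$. The MMS is $14$, whereas the G-MMS is at most $12$.}
\label{fig:counter}
\end{figure}

\begin{proof}
Start with a path
\[
Q=\ell_1,\dots,\ell_k,\ c,\ r_k,\dots,r_1,
\]
and write $L=\{\ell_1,\dots,\ell_k\}$, $R=\{r_1,\dots,r_k\}$, $x=\ell_1$, and $y=r_1$. Add two adjacent vertices $p,q$, join $p$ to all of $L\cup\{c\}$, and join $q$ to all of $R\cup\{c\}$. Call this graph $F$. Next, add a vertex $h$ whose neighbors are the vertices of $Q$, and call the result $F^+$. Finally, add a clique $S$ of $k-3$ vertices, each adjacent to all of $F$ but not to $h$. This is $G_k$; see Figure~\ref{fig:counter}. It has a symmetry that exchanges $(L,p)$ with $(R,q)$.

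\medskip\noindent\emph{The price of connectivity.}
Fix $z\in S$. Let $u(x)=u(y)=2k-1$ and $u(z)=2k+1$. Give value $2$ to $h$ and to each vertex of $S\setminus\{z\}$, value $1$ to each of $p,c,q$, and value $0$ to everything else. Both $\{x,y\}$ and its complement have value $4k-2$, so $\MMS(u)=4k-2$.

Suppose that a connected bipartition has both parts of value at most $4k-1$. Then $z$ shares a part with neither $x$ nor $y$, so one part $A$ contains $x$ and $y$ but not $z$. Moreover, $A$ avoids $S\cup\{h\}$ and contains at most one of $p,c,q$. Each of $\{p,c\}$ and $\{c,q\}$ separates $x$ from $y$ in $F$. Hence $A$ contains $c$ and neither $p$ nor $q$, which forces $Q\subseteq A$. The other part now contains $h$ and $z$ but no neighbor of $h$, a contradiction.

Since all values are integers, every connected bipartition has a part of value at least $4k$. Thus $\GMMS(G_k,u)\le4k-4$, which gives the claimed bound.

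\medskip\noindent\emph{Linkedness.}
The neighborhood $S\cup\{h,p,\ell_2\}$ of $x$ has size $k$ and separates $x$ from $y$, so $G_k$ is not $(2,k)$-linked.

The graph $F$ is biconnected, as $Q$ followed by $q,p$ is a Hamiltonian cycle. The graph $F^+$ is $3$-connected. Indeed, deleting $h$ and one other vertex leaves it connected by the previous sentence. If we delete two vertices of $F$ instead, then $h$ is adjacent to all surviving vertices of $Q$, and each of $p,q$ that survives still has a neighbor in $Q$.

Now let $\{a,b\}$ and $T$ be disjoint sets of sizes $2$ and $k-1$. We find disjoint connected sets containing them.

\begin{itemize}
\item Case 1: There is a vertex $s\in S\setminus T$. If $h\in\{a,b\}$, assume that $a=h$ and, by symmetry, that $b\ne q$. Put $P=\{a,b,s\}$. If $a=h$ and $b\notin Q$, also add to $P$ a vertex $r\in R\setminus T$, which exists because $|R|=k$. The set $P$ is connected and disjoint from $T$, so it suffices to show that $G_k-P$ is connected.

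If some vertex of $S$ lies outside $P$, it is adjacent to all remaining vertices except $h$. If $h$ remains, it still has a neighbor in $Q$, so we are done. Suppose instead that $S\subseteq P$. Then either $G_k-P$ arises from $F^+$ by deleting at most two vertices, or $G_k-P=F-p-r$. The former graph is connected because $F^+$ is $3$-connected. In the latter, $L\cup\{c,q\}$ is connected and every other vertex is adjacent to $q$.

\item Case 2: $S\subseteq T$, so that $|T\setminus S|=2$. If $h\notin T$, then $T$ is connected, and $F^+-T$ contains an $a$--$b$ path.

Suppose that $T=S\cup\{h,t\}$ for a vertex $t$ of $F$. If $t\in Q$, then $T$ is again connected, and $F-t$ contains an $a$--$b$ path. Otherwise, assume by symmetry that $t=p$. A shortest $a$--$b$ path in $F-p$ contains at most three neighbors of $q$. Since $|R|\ge4$, it misses some $r\in R$. The set $T\cup\{r\}$ is connected and disjoint from this path.
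\end{itemize}
Hence $G_k$ is $(2,k-1)$-linked.
\end{proof}

The complete graph on $k+2$ vertices with one edge removed is also $(2,k-1)$-linked but not $(2,k)$-linked, and its PoC is exactly $2k/(2k-1)$ \cite[Theorem~3.11]{BILS}. For $k\ge4$, the parameter $k$ therefore does not determine the PoC.

\subsection{Highly Connected Graphs}\label{sec:high}

Although the exact formula is false, its order of magnitude is correct.

\begin{theorem}\label{thm:high}
Let $G$ be a $\kappa$-connected graph with $\kappa>25$. Then $\PoC(G)\le\kappa/(\kappa-25)$.
\end{theorem}

The idea is to split the valuable goods into two groups, find several disjoint ways to connect each group, and keep the cheapest. A large group admits fewer disjoint connectors. On the other hand, it contains a good of small value, which allows a more even split and leaves more room to pay for a connector. We obtain the connectors from the following theorem of Thomas and Wollan.

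\begin{proposition}[\cite{TW}]\label{prop:TW}
If $s_1,\dots,s_N,t_1,\dots,t_N$ are distinct vertices of a $10N$-connected graph, then there are $N$ disjoint paths joining $s_i$ to $t_i$ for $i=1,\dots,N$.
\end{proposition}

\begin{lemma}\label{lem:connectors}
Let $X,Y\subseteq M$ be disjoint nonempty sets, let $t$ be a positive integer, and suppose that $G$ is $10(t|X|+2|Y|)$-connected. Then $M\setminus(X\cup Y)$ can be partitioned into sets $S_1,\dots,S_t,T_1,T_2$ such that every $X\cup S_i$ and every $Y\cup T_j$ is a side.
\end{lemma}

\begin{proof}
Put $N=t|X|+2|Y|$. Since all degrees are at least $10N$, we can choose distinct vertices $c_1,\dots,c_t,d_1,d_2$ outside $X\cup Y$, with each $c_i$ adjacent to $Y$ and each $d_j$ adjacent to $X$. Consider the $N$ pairs $(c_i,x)$ with $x\in X$ and $(d_j,y)$ with $y\in Y$.

Replace each vertex that occurs in these pairs by one copy for each occurrence, with all copies inheriting its adjacencies. This preserves $10N$-connectedness, so Proposition~\ref{prop:TW} applies. Every copy is an end of one of the resulting paths. Identifying the copies again, we obtain paths in $G$ joining the $N$ pairs, whose interiors are disjoint from one another and from all vertices in the pairs.

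Let $S_i$ be the union of the paths starting at $c_i$, without their ends in $X$. Define $T_j$ from $d_j$ and $Y$ in the same way. These sets are disjoint and connected. Since $G-(X\cup Y)$ is connected, we can extend them to a partition of $M\setminus(X\cup Y)$ into connected sets.

Each $S_i$ is adjacent to every vertex of $X$ and to some vertex of $Y$, and symmetrically for each $T_j$. Hence $X\cup S_i$ is connected. Its complement consists of the connected set $Y\cup T_1\cup T_2$ and the other sets $S_{i'}$, each of which is adjacent to $Y$. So $X\cup S_i$ is a side, and the argument for $Y\cup T_j$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Assume that $u(M)=2$ and $\MMS(u)=1$, and let $\tau=25/\kappa$. We must show that $\GMMS(G,u)\ge1-\tau$. Call a good \emph{heavy} if its value exceeds $2\tau$. If there are at most two heavy goods, we apply Lemma~\ref{lem:sweep} to two singletons that include them. Assume therefore that there are at least three.

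Choose a partition $(X,Y)$ of the heavy goods that minimizes $\max\{u(X),u(Y)\}$, with $u(X)\ge u(Y)$. Both parts are nonempty. Restricting an optimal bipartition of $M$ to the heavy goods shows that $u(X)\le1$. Writing $a=|X|$ and $b=|Y|$, we thus have
\[
a,b<\frac1{2\tau}.
\]
The least valuable good in $X$ has value at most $1/a$, and moving it to $Y$ does not lower the maximum. Hence $u(X)-u(Y)\le1/a$. Put $\delta=1-u(X)\ge0$. The total value $\lambda$ of the goods that are not heavy satisfies
\[
\lambda=2-u(X)-u(Y)=2\delta+u(X)-u(Y)\le2\delta+\frac1a.
\]

Let $t=\lceil1/(a\tau)\rceil$, and note that $t\ge2$. Since
\[
ta+2b<\frac1\tau+a+2b<\frac{5}{2\tau}=\frac{\kappa}{10},
\]
Lemma~\ref{lem:connectors} applies. Let $S_i$ be the least valuable of $S_1,\dots,S_t$, and let $T_j$ be the less valuable of $T_1,T_2$. Then
\begin{align*}
u(X\cup S_i)&\le u(X)+\frac\lambda t\le(1-\delta)+\frac{2\delta}{t}+\frac1{at}\le1+\tau,\\
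u(Y\cup T_j)&\le u(Y)+\frac\lambda2=1-\frac{u(X)-u(Y)}2\le1.
\end{align*}
These two sides are disjoint and together contain all heavy goods. Lemma~\ref{lem:sweep} with $W=1$ completes the proof.
\end{proof}

Combining our bounds gives an estimate for all biconnected graphs other than the complete graphs, whose PoC is $1$.

\begin{corollary}\label{cor:all}
Let $G$ be a non-complete graph of connectivity $\kappa\ge2$. Then
\[
1+\frac1{2\kappa-1}\le\PoC(G)\le1+\frac{30}{\kappa}.
\]
The same bounds hold with $k$ in place of $\kappa$ if $k\ge2$ and $G$ is $(2,k-1)$-linked but not $(2,k)$-linked.
\end{corollary}

\begin{proof}
The graph has a separating set of size $\kappa$, so it is not $(2,\kappa)$-linked, and the lower bound follows from Proposition~\ref{prop:known}. The upper bound follows from Proposition~\ref{prop:known} for $\kappa\le5$, from Corollary~\ref{cor:two}(c) for $6\le\kappa\le150$, and from Theorem~\ref{thm:high} for $\kappa>150$.

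For the last statement, the lower bound is again Proposition~\ref{prop:known}. A graph that is not $(2,k)$-linked is non-complete and has at least $k+2$ vertices. If it is also $(2,k-1)$-linked, it has no separating set of size at most $k-1$. So $\kappa\ge k$, and the upper bound follows.
\end{proof}

\section{Conclusion and Future Work}

The linkedness conjecture of Bei et al.\ holds exactly when $k\le3$. For larger $k$ its formula can fail, but it always gives the excess of the PoC over $1$ to within a constant factor.

Our results leave the exact PoC open for general graphs of connectivity at least $4$. They also leave a gap in the leading constant: for non-complete graphs of connectivity $\kappa$, we have only shown that $\kappa\cdot(\PoC-1)$ lies between $1/2$ and $25+o(1)$. Our counterexamples exceed the conjectured value by just $O(1/k^2)$, so it remains possible that this product always tends to $1/2$ as $\kappa\to\infty$. By Proposition~\ref{prop:known}, that would imply that $(1+o(1))k$-connected graphs are $(2,k)$-linked, improving the bound $2k+2$ of~\cite{Du}. Finally, it would be interesting to know how the PoC of highly connected graphs depends on the number of agents.

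\end{document}
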